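\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
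\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Frob}{Frob}

\begin{document}

\title[A direct proof of the Mellin transform formulas]{A direct proof of the Mellin transform formulas for special values of Goss $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gezmi\c{s} and Green showed that the value at any integer $k\geq 0$ of the dual Goss $L$-function of a Drinfeld module over $\FF_q[\theta]$ is a rational multiple of a determinant of Mellin transforms at algebraic points. We give a short proof which starts from the Euler product and uses no class number formula. The product is the determinant of an explicit infinite matrix, and this matrix is block triangular up to a perturbation whose rank is at most that of the Drinfeld module.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation and Background}
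In 1935, Carlitz \cite{Car35} found the identity
\[
\sum_{a\in \FF_q[\theta]\text{ monic}}\frac1a=\Log_C(1),
\]
where $\Log_C$ is the logarithm of the Carlitz module $C$. Anderson and Thakur \cite{AT90} extended it to all positive integers by means of the tensor powers $C^{\otimes n}$. General special value formulas came later, from Anderson's trace formula \cite{And00}. V.~Lafforgue \cite{Laf09} applied it to shtukas, and Taelman \cite{Tae12} adapted it to prove his class number formula for Drinfeld modules, which Fang \cite{Fan15} extended to Anderson modules. Caruso, Gazda and Lucas \cite{CGL26} have recently given a more intrinsic proof in greater generality.

Let $\phi$ be a Drinfeld module of rank $r$. The class number formula for $\phi\otimes C^{\otimes k}$ expresses the dual Goss $L$-value $L(\phi^\vee,k)$ through a regulator of size $rk+1$. For $k\geq1$, a theorem of Angl\`es, Ngo Dac and Tavares Ribeiro \cite[Thm.~4.4]{ANDTR20} lowers the size to $r$, by intersecting the unit module with a suitable subspace of the Lie algebra. Gezmi\c{s} and Green \cite{GG26b} combined that theorem with a comparison of Goss and Taelman $L$-values and a computation of the periods of $\phi\otimes C^{\otimes k}$. They obtained $L(\phi^\vee,k)$ as a determinant of values of the Mellin transform of \cite{Gre24,GG26a}. The case $k=0$ appears in \cite{GG26a}.

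In this paper we reach their determinant directly from the Euler product. We use neither the class number formula nor the theorem of \cite{ANDTR20}. Unit modules, class modules, Taelman $L$-values and the period lattice of $\phi\otimes C^{\otimes k}$ do not occur in the argument, and we prove the elementary case of the trace formula that it needs.

\subsection{Summary of Main Results}\label{S:main}
Let $A=\FF_q[\theta]$, $K=\FF_q(\theta)$ and $\bA=\FF_q[t]$. Let $\CC_\infty$ be the completed algebraic closure of $\FF_q((1/\theta))$, with $|\theta|=q$, and let $\overline K\subset\CC_\infty$ be the algebraic closure of $K$. Write $\TT$ and $\TT_\theta$ for the rings of series in $\CC_\infty[[t]]$ converging for $|t|\leq1$ and for $|t|\leq|\theta|$ respectively, and $\|\cdot\|$ for the Gauss norm on $\TT$. The twist $f^{(n)}$ raises each coefficient of $f$ to the power $q^n$, and $\tau$ acts by $f\mapsto f^{(1)}$. The unit row vectors of length $r$ are denoted by $e_1,\dots,e_r$.

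Fix an integer $k\geq0$ and a Drinfeld module
\[
\phi_t=\theta+a_1\tau+\dots+a_r\tau^r,\qquad a_i\in A,\quad a_r\neq0.
\]
Put $d=rk+1$, and let $\rho=\phi\otimes C^{\otimes k}$. Thus $\rho=\phi$ if $k=0$, while for $k\geq1$ and $x\in\CC_\infty^d$,
\begin{equation}\label{E:rho}
\rho_t(x)=\theta x+\bigl(x_{r+1},\dots,x_d,\ x_1^q,\dots,x_{r-1}^q,\ a_1x_1^q+\dots+a_rx_r^q\bigr)^{\tr}.
\end{equation}
Let $I=\{r(k-1)+2,\dots,rk+1\}$ if $k\geq1$, and $I=\{1\}$ if $k=0$.

We now recall the Mellin transform, following \cite[\S1.2, \S2.4]{GG26b}. On the $t$-motive of $\phi$, the operator $\tau$ has the matrix $\Theta\in\Mat_r(K[t])$ given by
\begin{equation}\label{E:Theta}
\Theta^{-1}=\begin{pmatrix}
\frac{a_1}{t-\theta}&\cdots&\frac{a_{r-1}}{t-\theta}&\frac{a_r}{t-\theta}\\
1&&&0\\
&\ddots&&\vdots\\
&&1&0
\end{pmatrix}.
\end{equation}
Choose a basis $\lambda_1,\dots,\lambda_r$ of the period lattice of $\phi$, and set $f_{\lambda_j}=\sum_{n\geq0}\Exp_\phi(\lambda_j/\theta^{n+1})t^n$. Let $\omega_C$ be the Anderson--Thakur function. By \cite{AT90} and \cite[\S4.2]{Pel08}, the matrix $U=\omega_C^k\bigl(f_{\lambda_j}^{(i-1)}\bigr)_{i,j}$ lies in $\GL_r(\TT)$ and satisfies
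\begin{equation}\label{E:U}
U^{(1)}=(t-\theta)^k\Theta U.
\end{equation}
Let $\cB$ be the $d\times r$ matrix whose row number $ru+j$ is $(t-\theta)^ue_j$, where $u\geq 0$ and $1\leq j\leq r$. Let $V=\bigl(a_{i+j-1}^{(1-j)}\bigr)_{i,j}\in\GL_r(\overline K)$, with $a_i=0$ for $i>r$. Define
\begin{align*}
\cF_k&=\cB U, & \Psi_k&=V^{-1}\bigl((U^{(1)})^{\tr}\bigr)^{-1},\\
\widetilde\cB&=\cB\bigl((V^{(-1)})^{\tr}\bigr)^{-1}, & \Phi&=(t-\theta)^k(V^{(-1)})^{-1}\Theta^{\tr}V.
\end{align*}
Let $\MM$ be the space of series $\fN=\sum_{n\geq0}c_n\tau^n$, with $c_n\in\Mat_{1\times d}(\CC_\infty)$, such that $|c_{n,\ell}|\,\|(\cF_k)_{\ell j}\|^{q^n}\to0$ for all $\ell$ and $j$. Taking coordinates on the $t$-motive of $\rho$, in the basis where $\tau$ acts by $\Phi^{\tr}$, extends to the map
\[
\varphi:\MM\to\Mat_{1\times r}(\TT),\qquad
\varphi(\fN)=\sum_{n\geq0}c_n\widetilde\cB^{(n)}(\Phi^{\tr})^{(n-1)}\cdots(\Phi^{\tr})^{(1)}\Phi^{\tr}.
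\]
This map is injective (see Lemma \ref{L:mellin}). For $\zz\in\CC_\infty^d$, \textit{the Mellin transform} $\cM_\zz$ is defined by
\[
\cM_\zz(\varphi(\fN))=\sum_{n\geq0}c_n\zz^{(n)}
\]
whenever the sum converges. Finally, fix an integer $\fm\geq0$ such that the rows $\fN_1,\dots,\fN_d$ of the series $\Log_\rho\circ\,\theta^{-\fm}$ lie in $\MM$. Every large integer has this property, as does the integer $\fm_k$ used in \cite{GG26b}.

The definition of $L(\phi^\vee,k)$ is recalled in \S\ref{S:Euler}. The following is the main theorem of \cite{GG26b}.

\begin{theorem}[Gezmi\c{s}--Green]\label{T:1}
For every Drinfeld module $\phi$ over $A$ and every $k\geq0$, there exist $\mathfrak c\in K^\times$ and points $\zz_i\in\overline K^{\,rk+1}$, $i\in I$, such that
\[
L(\phi^\vee,k)=\mathfrak c\,\det\Bigl[\cM_{\zz_i}\bigl((\fN_\ell\cdot\cF_k)(\Psi_k^{\tr})^{(-1)}\bigr)\Bigr]_{i,\ell\in I}.
\]
The determinant has size $r$ when $k\geq1$, and it is a single Mellin transform when $k=0$.
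\end{theorem}

Our strategy is the following. The Euler factors are computed from the matrix $(t-\theta)^{-k}\Theta^{-1}$, which has a pole of order $k+1$. If $Q>k$ is a power of $q$, then multiplying this matrix by $(t-\theta)^Q/(t^Q-\theta)$ changes no Euler factor and leaves only a \emph{simple} pole in $\theta$. The trace formula turns the Euler product into the determinant of a matrix built from the expansion at $\theta=0$. The expansion at $\theta=\infty$ would give a block triangular matrix instead. Since the pole is simple, the difference of the two matrices has rank at most $r$, and the determinant collapses to one of size $r$ (Proposition \ref{P:key}). The entries of the latter come from a solution of a Frobenius difference equation, which makes them logarithms of algebraic points.

Several of these ideas have earlier sources. Lemma \ref{L:trace} is a case of Anderson's formula \cite{And00}. We prove it by Dwork's computation \cite{Dwo60}, whose use for Goss $L$-functions goes back to Taguchi and Wan \cite{TW96}. Passing to a large power of $q$ is a device found in \cite{APTR18} and \cite{ANDTR20}. The collapse to a finite determinant is modeled on kneading determinants \cite{MT88} and on transfer operators with rational weights \cite{LSY94}. Lemma \ref{L:residue} is a variant of Anderson's residue formula for periods \cite[\S3]{And86}.

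In \S\ref{S:2} we relate difference equations, logarithms and Mellin transforms. In \S\ref{S:3} we compute the $L$-value and prove Theorem \ref{T:1}.

\section{Preliminaries and Background}\label{S:2}
For matrices over $\TT$, we write $f\equiv g$ if $f-g$ has entries in $A[t]$. This relation is preserved by positive twists and by multiplication by matrices over $A[t]$.

\subsection{Logarithms of algebraic points}
Suppose first that $k\geq1$. Let $J\in\GL_r(K)$ have rows $e_1,\dots,e_{r-1},(a_1,\dots,a_r)$. By \eqref{E:Theta}, the rows of $J\Theta$ are $e_2,\dots,e_r,(t-\theta)e_1$. For $f\in\TT^r$, put $Y=\cB f$ and $h=(t-\theta)^k\Theta f$. Then \eqref{E:rho} gives
\begin{equation}\label{E:Y}
(t-\theta)(Y_\ell)_{\ell\in I}=Jh,\qquad
\rho_t(Y)-tY=\begin{pmatrix}0\\ J(f^{(1)}-h)\end{pmatrix}.
\end{equation}

\begin{lemma}\label{L:residue}
Let $k\geq0$, and let $Y=\sum_{n\geq0}y_nt^n\in\TT^d$ satisfy $\rho_t(Y)\equiv tY$. Then $y_n\in\overline K^d$ for all $n$, and $|y_n|=O(q^{-n})$. For $\ell\in I$ and all large $n$,
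\[
\bigl((\theta-t)Y_\ell\bigr)\big|_{t=\theta}=\theta^{n+1}\Log_\rho(y_n)_\ell .
\]
\end{lemma}

\begin{proof}
With $y_{-1}=0$, the vector $\rho_t(y_n)-y_{n-1}$ lies in $A^d$, and it vanishes for large $n$. The additive map $\rho_t$ has finite kernel. This is clear for $k=0$. For $k\geq1$, a point of the kernel is determined by the vector $x$ of its first $r$ coordinates, and $x^{(1)}=(-\theta)^k\Theta|_{t=0}\,x$. A finite algebraic set defined over $\overline K$ consists of $\overline K$-points, so $y_n\in\overline K^d$ by induction.

Let $\partial$ be the linear part of $\rho_t$. It multiplies the sup norm by $q$, and it multiplies the coordinates indexed by $I$ by $\theta$. Near $0$ we have $\Log_\rho(y)=y+O(|y|^q)$ and $\Log_\rho(\rho_t(y))=\partial\Log_\rho(y)$. Since $y_n\to0$, the vectors $u_n=\Log_\rho(y_n)$ are defined and satisfy $u_n=\partial u_{n+1}$ for large $n$. Hence $|y_n|=|u_n|=O(q^{-n})$, and $\theta^{n+1}u_{n,\ell}$ is eventually constant. The $n$-th partial sum of the series $(\theta-t)Y_\ell$ at $t=\theta$ telescopes to
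\[
\theta^{n+1}y_{n,\ell}=\theta^{n+1}u_{n,\ell}+O(q^{n-qn}),
\]
which tends to that constant.
\end{proof}

\subsection{The map $\varphi$ and the Mellin transform}
The next lemma is due to Gezmi\c{s} and Green \cite{GG26a,GG26b}. We verify it directly.

\begin{lemma}\label{L:mellin}
The map $\varphi$ is injective, and $\varphi(\fN)=(\fN\cdot\cF_k)(\Psi_k^{\tr})^{(-1)}$ for $\fN\in\MM$. In particular, for small $y\in\CC_\infty^d$,
\[
\cM_{\theta^{\fm}y}\bigl((\fN_\ell\cdot\cF_k)(\Psi_k^{\tr})^{(-1)}\bigr)=\Log_\rho(y)_\ell .
\]
\end{lemma}

\begin{proof}
Put $\Xi=(\Psi_k^{\tr})^{(-1)}=U^{-1}((V^{(-1)})^{\tr})^{-1}$. Then $\cF_k\Xi=\widetilde\cB$, and $\Xi=\Xi^{(1)}\Phi^{\tr}$ by \eqref{E:U}. Therefore $\cF_k^{(n)}\Xi=\widetilde\cB^{(n)}(\Phi^{\tr})^{(n-1)}\cdots\Phi^{\tr}$, which gives the formula for $\varphi$ term by term.

Now suppose that $\sum c_n\cF_k^{(n)}=0$. As this relation can be untwisted, it suffices to show that $c_0=0$. By \eqref{E:U} and \eqref{E:Y}, the columns of $\cF_k$ satisfy $\rho_t(Y)=tY$, so their $i$-th coefficients are $O(q^{-i})$. Those of $c_0\cF_k=-\sum_{n\geq1}c_n\cF_k^{(n)}$ are then $O(q^{-qi})$, so $c_0\cF_k$ has entries in $\TT_\theta$. The matrix $\Psi_k$ is entire by \cite[Prop.~3.1.3]{ABP04}, since it is a solution over $\TT$ of $\Psi_k^{(-1)}=\Phi\Psi_k$ with $\Phi\in\Mat_r(\overline K[t])$ and $\det\Phi(0)\neq0$. Hence $c_0\cF_k\Psi_k^{\tr}V^{\tr}=c_0(t-\theta)^{-k}\cB\Theta^{-1}$ has no pole at $t=\theta$. By \eqref{E:Theta} and $a_r\neq0$, the rows of $(t-\theta)^{-k}\cB\Theta^{-1}$ have linearly independent polar parts. Thus $c_0=0$.
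\end{proof}

\section{Dual Goss $L$-functions and proof of Theorem \ref{T:1}}\label{S:3}

\subsection{The Euler product as a determinant}\label{S:Euler}
Let $\fp$ run over the monic primes of $A$, and let $\xi\in\overline\FF_q$ be a root of $\fp$. For a matrix $W(\theta)$, set
\[
W[\fp]=W(\xi)W(\xi^q)\cdots W(\xi^{q^{\deg\fp-1}}).
\]
Replacing $\xi$ by $\xi^q$ permutes the factors cyclically, so the characteristic polynomial of $W[\fp]$ is Galois invariant and independent of $\xi$.

For a monic prime $v\neq\fp(t)$ of $\bA$, the $v$-adic realization of the $t$-motive of $\phi$ is the inverse limit over $i$ of the modules of rows $f$ over $K^{\mathrm{sep}}[t]/(v^i)$ with $f^{(1)}\Theta=f$. Let $\chi_\fp(X)$ be the determinant of $1-X\Frob_\fp$ on its inertia invariants, where $\Frob_\fp$ is the arithmetic Frobenius. This polynomial lies in $\FF_q(t)[X]$ and does not depend on $v$ (see \cite{Gar02}, \cite[\S1.2]{CG24}). By definition,
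\[
L(\phi^\vee,k)=\prod_\fp\chi_\fp\bigl(\fp(t)^{-k}\bigr)^{-1}\Big|_{t=\theta}.
\]
If $\fp\nmid a_r$, then by Hensel's lemma and Lang's theorem a basis of solutions $f$ reduces modulo $\fp$ to a basis of $(\overline\FF_q[t]/(v^i))^r$. On the reductions, $\Frob_\fp$ sends $f$ to $f^{(\deg\fp)}=f\,\Theta^{-1}[\fp]$. This gives the standard formula
\begin{equation}\label{E:local}
\chi_\fp(X)=\det\bigl(\Id-X\,\Theta^{-1}[\fp]\bigr)\qquad(\fp\nmid a_r).
\end{equation}
About the finitely many other factors of $L(\phi^\vee,k)$ we use only that they lie in $K^\times$, as they must for the product to be defined. The convention adopted at these primes therefore plays no role.

\begin{lemma}\label{L:trace}
Let $\cR$ be a commutative $\FF_q$-algebra, and let $W=\sum_i W_i\theta^i\in\Mat_r(\cR[\theta])$, with $W_i=0$ for $i<0$. For $n\geq\deg_\theta W$ we have, in $\cR[[z]]$,
\[
\det\bigl(\delta_{ij}\Id-zW_{qj-i}\bigr)_{1\leq i,j\leq n}\cdot\prod_\fp\det\bigl(\Id-z^{\deg\fp}W[\fp]\bigr)=1.
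\]
\end{lemma}

\begin{proof}
Fix $\nu\geq1$ and put $b=\prod_{e=1}^{\nu}(q^e-1)$. Let $\mathsf X$ be the operator $f(\theta)\mapsto W(\theta)f(\theta^q)$ on $(\cR[\theta]/(\theta^b-1))^r$. On Laurent polynomials, in the basis $\theta^{-j}$, the same operator has the block matrix $(W_{qj-i})_{i,j\in\ZZ}$. Let $\mathsf Y$ be the submatrix with $0\leq i,j\leq n$. An index $j<0$ is sent only to smaller indices and an index $j>n$ only to larger ones, so all closed paths of indices stay in $[0,n]$. For $1\leq e\leq\nu$, write $\Tr\bigl(W(\theta)W(\theta^q)\cdots W(\theta^{q^{e-1}})\bigr)=\sum_i w_i\theta^i$. Then
\[
\Tr\mathsf Y^e=\sum_{(q^e-1)\mid i}w_i,\qquad
\Tr\mathsf X^e=\sum_i w_i\,\#\{j\in\ZZ/b:\ i+q^ej=j\}=(q^e-1)\Tr\mathsf Y^e .
\]
This computation also holds over the polynomial ring over $\ZZ$ in which the entries of the $W_i$ are indeterminates. There, taking logarithms shows that
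\[
\det(1-z\mathsf X)\det(1-z\mathsf Y)=\det(1-qz\mathsf Y)+O(z^{\nu+1}).
\]
After specializing to $\cR$, the right side is $1+O(z^{\nu+1})$.

Extend scalars to $\overline\FF_q$ and evaluate at the roots of the separable polynomial $\theta^b-1$. Since $(\mathsf Xf)(\xi)=W(\xi)f(\xi^q)$, the operator $\mathsf X$ is block cyclic on each Frobenius orbit. So $\det(1-z\mathsf X)$ is the product of the factors at the primes dividing $\theta^b-1$, and these include all $\fp\neq\theta$ of degree at most $\nu$. The column $j=0$ of $\mathsf Y$ contains only the diagonal block $W_0$. So $\det(1-z\mathsf Y)$ is the factor at $\fp=\theta$ times the first determinant in the statement. Now let $\nu\to\infty$.
\end{proof}

Let $Q=q^s$ be the least power of $q$ exceeding $k$, so that $s=0$ exactly when $k=0$. From now on, put
\[
T=t^Q,\qquad N=(t-\theta)^{Q-k}\Theta^{-1}\in\Mat_r(A[t]),\qquad W=\frac{N}{T-\theta}=\sum_{i\geq0}W_i\theta^i,
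\]
and
\[
D_n=\det\bigl(\delta_{ij}\Id-W_{qj-i}\bigr)_{1\leq i,j\leq n}\in\FF_q(t).
\]
The matrix $W$ has entries in $A[[1/t]]$, and modulo $1/t$ it is a constant nilpotent matrix. As $W_0$ occurs in $D_n$ only below the block diagonal, $D_n$ lies in $1+t^{-1}\FF_q[[1/t]]$. So does $\det(\Id-W[\fp])$. In particular, these rational functions are nonzero.

Apply Lemma \ref{L:trace} over $\cR=\FF_q[[1/t]]/(t^{-\mu})$, where $W$ becomes a polynomial in $\theta$. There $W[\fp]=0$ once $\deg\fp\geq r\mu$, so the identity is one of polynomials and we may set $z=1$. Letting $\mu\to\infty$ gives $\prod_\fp\det(\Id-W[\fp])^{-1}=\lim_n D_n$ in $\FF_q((1/t))$. On the other hand, $\fp(T)=\fp(t)^Q$, and hence
\[
W[\fp]=\frac{\fp(t)^{Q-k}}{\fp(T)}\,\Theta^{-1}[\fp]=\fp(t)^{-k}\,\Theta^{-1}[\fp].
\]
By \eqref{E:local}, we conclude that
\begin{equation}\label{E:LD}
L(\phi^\vee,k)\in K^\times\cdot\lim_{n\to\infty}D_n(\theta).
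\end{equation}

\subsection{Reduction to a determinant of size $r$}
The next proposition is the main step of the proof.

\begin{proposition}\label{P:key}
There are $P\in\Mat_r(\bA)$ and $S\in\Mat_r(\TT_\theta)$ such that $H=P-N^{(s)}S$ satisfies
\[
L(\phi^\vee,k)\in K^\times\det H(\theta)\qquad\text{and}\qquad H\equiv\frac{N^{(s)}H^{(1)}}{(t-\theta^q)^Q}.
\]
\end{proposition}

\begin{proof}
Write $N=\sum_{u=0}^mN_u\theta^u$, where $N_u\in\Mat_r(\bA)$ has degree at most $Q$, and put $R=\sum_uN_uT^u$. For every $i\in\ZZ$ we have $W_i=\sum_{u\leq i}N_uT^{u-i-1}$, that is,
\[
W_i=RT^{-i-1}-E_i,\qquad\text{where}\quad E_i=\sum_{u>i}N_uT^{u-i-1}\in\Mat_r(\bA).
\]
Here $\sum_iE_i\theta^i$ is the expansion of $N/(\theta-T)$ over $\bA((1/\theta))\subset\TT$. Note that $E_i=0$ for $i\geq m$ and that $\deg E_i\leq Q(m-i)$.

For $i,j\geq1$, define
\[
C_{ij}=\begin{cases}\delta_{ij}\Id-W_{qj-i}&\text{if }j\leq m,\\ \delta_{ij}\Id+E_{qj-i}&\text{if }j>m.\end{cases}
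\]
If $j>m$ and $i\leq j$, then $E_{qj-i}=0$. So for $n\geq m$ the matrix $\mathsf C=(C_{ij})_{i,j\leq n}$ is block lower triangular, with determinant $D_m\neq0$. The matrix defining $D_n$ is $\mathsf C-\mathsf u\mathsf v$. Here $\mathsf u$ is the column of blocks $T^{i-1}\Id$, and $\mathsf v$ is the row whose $j$-th block is $0$ for $j\leq m$ and $RT^{-qj}$ for $j>m$.

By triangularity, for any $\alpha\in\bA$ the system $\sum_jC_{ij}g_j=\alpha T^{i-1}\Id$, $i\geq1$, has a unique solution $g_j\in\Mat_r(\FF_q(t))$, and $(g_j)_{j\leq n}=\alpha\mathsf C^{-1}\mathsf u$. Choose $\alpha\neq0$ so as to clear the denominators of $g_1,\dots,g_m$ and of $P=\alpha\Id+R\sum_{j\leq m}T^{-qj}g_j$. The identity $\det(\mathsf C-\mathsf u\mathsf v)=\det\mathsf C\,\det(\Id-\mathsf v\mathsf C^{-1}\mathsf u)$ now reads
\begin{equation}\label{E:collapse}
D_n=D_m\alpha^{-r}\det\Bigl(P-R\sum_{j\leq n}T^{-qj}g_j\Bigr),
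\end{equation}
and the system becomes
\begin{equation}\label{E:rec}
g_i=T^{i-1}P-\sum_{j\geq1}E_{qj-i}\,g_j\qquad(i\geq1).
\end{equation}
For $i>m$, only indices $j<i$ contribute to this sum. Hence all $g_i$ lie in $\Mat_r(\bA)$. Moreover,
\[
\deg(E_{qj-i}\,g_j)-Qi\leq(\deg g_j-Qj)+Q\bigl(m-(q-1)j\bigr).
\]
The right side is bounded for $j\leq m$ and is at most $\deg g_j-Qj$ for $j>m$. By induction, $\deg g_i\leq Qi+O(1)$.

Set $g=\sum_{j\geq1}g_j\theta^{-j}\in\Mat_r(\TT)$ and $S=g^{(s+1)}=\sum_jg_j\theta^{-qQj}$. By the degree bound, the last series converges in $\Mat_r(\TT_\theta)$. Since $N^{(s)}$ and $R$ agree at $t=\theta$, the value at $t=\theta$ of the matrix in \eqref{E:collapse} tends to $H(\theta)$. With \eqref{E:LD}, this proves the first assertion.

Equation \eqref{E:rec} says that $g$ and $(P-Ng^{(1)})/(\theta-T)$ have the same coefficient of $\theta^{-i}$ for every $i\geq1$. In other words,
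\begin{equation}\label{E:g}
g\equiv\frac{P-Ng^{(1)}}{\theta-T}.
\end{equation}
Twisting $s+1$ times gives $S\equiv-H^{(1)}/(t-\theta^q)^Q$. Since $H\equiv-N^{(s)}S$, the second assertion follows.
\end{proof}

\subsection{Proof of Theorem \ref{T:1}}
Let $P$ and $H$ be as in Proposition \ref{P:key}. By Lemma \ref{L:mellin}, it is enough to find small points $y_i\in\overline K^d$, $i\in I$, such that
\begin{equation}\label{E:goal}
\det\bigl[\Log_\rho(y_i)_\ell\bigr]_{\ell,i\in I}\in K^\times\det H(\theta),
\end{equation}
for then we may take $\zz_i=\theta^{\fm}y_i$.

Suppose first that $k\geq1$, so that $s\geq1$. Put
\[
h=N^{(1)}\cdots N^{(s-1)}H,\qquad f=\frac{Nh}{(t-\theta)^Q}\in\Mat_r(\TT).
\]
Then $h=(t-\theta)^k\Theta f$, and Proposition \ref{P:key} gives
\[
f^{(1)}=N^{(1)}\cdots N^{(s-1)}\,\frac{N^{(s)}H^{(1)}}{(t-\theta^q)^Q}\equiv h.
\]
By \eqref{E:Y}, Lemma \ref{L:residue} applies to each of the $r$ columns of $\cB f$. Let $y_i\in\overline K^d$, $i\in I$, be their coefficients of $t^n$, for one large $n$. Then
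\[
\theta^{n+1}\bigl[\Log_\rho(y_i)_\ell\bigr]_{\ell,i\in I}=-Jh(\theta).
\]
Since $\det N=\pm a_r(t-\theta)^{r(Q-k)-1}$, we have $N^{(j)}|_{t=\theta}\in\GL_r(K)$ for $j\geq1$. Taking determinants gives \eqref{E:goal}.

Now let $k=0$, so that $s=0$ and $Q=1$. The first row of $N$ is $(a_1,\dots,a_r)$, and its $j$-th row is $(t-\theta)e_{j-1}$ for $j\geq2$. Hence $H(\theta)$ and $P(\theta)$ agree outside the first row. Let $w\in\bA^r$ be the column of cofactors of the first row of $P$. Then
\[
(Hw)(\theta)=(\det H(\theta),0,\dots,0)^{\tr}.
\]
Put $f=Hw/(t-\theta)\in\TT^r$. Then $f^{(1)}\in\TT_\theta^r$, and Proposition \ref{P:key} gives $(t-\theta)f\equiv Nf^{(1)}$. For $j\geq2$, the polynomial $(Hw)_j-(t-\theta)f_{j-1}^{(1)}\in A[t]$ vanishes at $t=\theta$. Dividing it by $t-\theta$ yields $f_j\equiv f_{j-1}^{(1)}$. The first row therefore reads $(t-\theta)f_1\equiv\sum_ja_jf_1^{(j)}$, that is, $\phi_t(f_1)\equiv tf_1$. By Lemma \ref{L:residue}, for large $n$ the coefficient $y$ of $t^n$ in $f_1$ is algebraic and satisfies $\theta^{n+1}\Log_\phi(y)=-\det H(\theta)$. This is \eqref{E:goal}. \qed

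\begin{remark}
The second theorem of \cite{GG26b} makes Theorem \ref{T:1} explicit in terms of periods when all $a_i\in\FF_q$ and $k\leq q-1$. We do not reprove that refinement, but our construction also becomes explicit in this range. Let $k\geq 1$ and $G=(t-\theta)^{-k}\Theta^{-1}$. Since $\deg_\theta N\leq q-1$, we have $E_{qj-i}=0$ whenever $1\leq i\leq j$. We may thus use the second formula for $C_{ij}$ in every column, with $\alpha=1$ and $P=\Id$. No Euler factor is altered, and \eqref{E:g} is an equality because both sides involve only negative powers of $\theta$. Hence $H=\Id+G^{(1)}H^{(1)}$, with $\|H\|=1$ and $\|G\|<1$, and
\[
L(\phi^\vee,k)=\det\Bigl(\sum_{n\geq0}G^{(1)}G^{(2)}\cdots G^{(n)}\Bigr)\Big|_{t=\theta}.
\]
For $\phi=C$, this is Carlitz's formula for the zeta value at $k+1\leq q$.
\end{remark}

\end{document}
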